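\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the Paszkiewicz conjecture]{A short proof of the Paszkiewicz conjecture on products of positive contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paszkiewicz conjectured, and Ando, Miyamoto and Ozawa proved, that the products $S_n=T_n\cdots T_1$ of positive contractions $T_1\ge T_2\ge\cdots$ on a Hilbert space converge strongly. We give a proof of a few lines, which shows directly that each orbit $(S_n\xi)$ is a Cauchy sequence. It uses neither spectral theory nor operator monotone functions. We also show that the proof allows certain rearrangements of the factors, and that other rearrangements destroy the convergence.
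\end{abstract}

\maketitle

\noindent
{\bf Mathematics Subject Classification (2020) 47A63, 47A65}.\\
Keywords: positive contractions, infinite products, strong convergence

\tableofcontents

\section{Introduction}

Let $H$ be a real or complex Hilbert space of any dimension. The subject of this note is the following statement, conjectured by Paszkiewicz in 2018.

\begin{theorem}[Ando--Miyamoto--Ozawa \cite{AMO}]\label{thm main}
If $T_1\ge T_2\ge\cdots$ are positive contractions on $H$, then the products $S_n:=T_n\cdots T_1$ converge in the strong operator topology {\rm (SOT)}.
\end{theorem}

Being monotone and bounded, the sequence $(T_n)$ has a strong limit $T$. Write $P$ for the orthogonal projection onto $\ker(I-T)$. The theorem has a more precise form, which was formulated in \cite{Ando} and also established in \cite{AMO}.

\begin{theorem}\label{thm limit}
In the setting of Theorem \ref{thm main}, $S_n\to P$ and $S_n^*\to P$ {\rm (SOT)}.
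\end{theorem}

Ando \cite{Ando} proved the convergence of $S_n^*$ and the equivalence of the two statements. He also settled the conjecture when the $T_n$ generate a finite von Neumann algebra or have a uniform spectral gap at $1$. To our knowledge, the only earlier proof of the general case is the one in \cite{AMO}. It first uses the convergence of the spectral projections $1_{\{1\}}(T_m)$ to reduce to vectors orthogonal to some $\ker(I-T_m)$. It then uses the operator monotonicity of $1-(1-t)^{1/k}$, that is, the L\"owner--Heinz theorem, to keep the spectral measures of the iterates from concentrating near $1$. Finally, it deduces that each step lowers the norm by a definite amount as long as the norm is not small.

In \S\ref{sec proof}, we prove Theorem \ref{thm main} without any of these steps. The ingredients are the inequality $T_n^2\le T_n$, the expansion of a square, and the divergence of $\sum 1/n$. We then deduce Theorem \ref{thm limit}, so that no result of \cite{Ando,AMO} is assumed.

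The scheme of the proof comes from Jones's convergence proof for projection pursuit \cite{Jones}, now standard in greedy approximation (see \cite{Temlyakov}, and \cite{BK} for the link with products of projections). For an orbit $(\xi_n)$, one estimates $\ip{\xi_m-\xi_n,\xi_n}$ one increment at a time and then chooses $n$ well. Our observation is that the ordering of the $T_n$ can play the role of the greedy selection rule.

In \S\ref{sec general}, which is not needed for the two theorems, we turn to the generalized Paszkiewicz conjecture of \cite[\S3]{AMO}, where the factors are taken in other orders. Our proof applies to a class of such orders (Proposition \ref{prop records}), but the generalized conjecture fails for some sequences (Proposition \ref{prop counter}).

\section{Proof of the Paszkiewicz conjecture}\label{sec proof}

Recall that a positive contraction $X$ satisfies $X^2\le X$, since
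\[
X-X^2=X(I-X)X+(I-X)X(I-X)\ge0 .
\]
Put $A_n:=I-T_n$, so that $0\le A_1\le A_2\le\cdots\le I$.

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $\xi_1\in H$, and set $\xi_{n+1}:=T_n\xi_n=S_n\xi_1$ and $a_n:=\ip{A_n\xi_n,\xi_n}$. By $T_n^2\le T_n$,
\begin{equation}\label{eq drop}
0\le a_n\le\|\xi_n\|^2-\|\xi_{n+1}\|^2 .
\end{equation}
Thus $\|\xi_n\|^2$ decreases to a limit $c$, and $\sum a_n<\infty$. Since $\sum 1/n=\infty$, it follows that $\liminf_n na_n=0$.

Let $k\le n$. We have $\xi_k-\xi_{k+1}=A_k\xi_k$. Expanding $\ip{A_k(\xi_k+\xi_n),\xi_k+\xi_n}\ge0$ and using $A_k\le A_n$, we get
\begin{equation}\label{eq step}
-2\re\ip{\xi_k-\xi_{k+1},\xi_n}\le a_k+\ip{A_k\xi_n,\xi_n}\le a_k+a_n .
\end{equation}
For $m\le n$, sum this over $m\le k<n$ and use \eqref{eq drop} to obtain
\begin{equation}\label{eq key}
\begin{split}
\|\xi_m-\xi_n\|^2&=\|\xi_m\|^2-\|\xi_n\|^2-2\re\ip{\xi_m-\xi_n,\xi_n}\\
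&\le 2\bigl(\|\xi_m\|^2-\|\xi_n\|^2\bigr)+na_n .
\end{split}
\end{equation}
Now let $\ve>0$, and let $l,m$ be so large that $\|\xi_l\|^2,\|\xi_m\|^2<c+\ve$. Choose $n\ge l,m$ with $na_n<\ve$. By \eqref{eq key}, both $\xi_l$ and $\xi_m$ lie within $\sqrt{3\ve}$ of $\xi_n$. Hence the orbit is a Cauchy sequence.
\end{proof}

It remains to identify the limit and to treat the adjoints. For the adjoints we repeat the argument of \cite[Proposition 2.3]{Ando}.

\begin{proof}[Proof of Theorem \ref{thm limit}]
From $A_n^2\le A_n\le I-T$ we get $A_nP=0$, so that $T_nP=P=PT_n$. Let $\xi\in H$ and $\eta:=\lim_n S_n\xi$. Passing to the limit in $S_n\xi=T_nS_{n-1}\xi$ gives $\eta=T\eta$. Therefore $\eta=P\eta=\lim_nPS_n\xi=P\xi$.

Next, fix $k\in\N$. Since $S_n^*$ is a contraction and $S_n^*P=P$,
\[
\|S_{n+k}^*\xi-P\xi\|\le\|T_{n+1}\cdots T_{n+k}\xi-P\xi\|\xrightarrow{n\to\infty}\|T^k\xi-P\xi\| .
\]
The last quantity tends to $0$ as $k\to\infty$, by the first paragraph applied to the constant sequence $T,T,\dots$. Thus $S_n^*\xi\to P\xi$.
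\end{proof}

\begin{remark}
Without the term $na_n$, \eqref{eq key} is the inequality behind Bruck's strong convergence theorem for gradient flows of even convex functions \cite{Bruck}. Here that term cannot be dropped, even if $2$ is replaced by a larger constant. Indeed, an ordered product can turn a vector through a right angle with almost no loss of length; see \cite[Proposition 2.1]{AMO} or Lemma \ref{lem turn} below.
\end{remark}

\section{The generalized Paszkiewicz conjecture}\label{sec general}

Following \cite{AMO}, call $\sigma\colon\N\to\N$ proper if $\sigma(n)\to\infty$, and write $S_n^\sigma:=T_{\sigma(n)}\cdots T_{\sigma(1)}$. The generalized Paszkiewicz conjecture for $(T_n)$ is the assertion that $S_n^\sigma\to P$ (SOT) for all proper $\sigma$. Our proof gives the following for every $(T_n)$.

\begin{proposition}\label{prop records}
Let $\sigma$ be proper, and let $R$ be the set of $n$ such that $\sigma(k)\le\sigma(n)$ for all $k\le n$. If $\sum_{n\in R}1/n=\infty$, then $S_n^\sigma\to P$ {\rm (SOT)}.
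\end{proposition}

\begin{proof}
Replace $T_n$ by $T_{\sigma(n)}$ in the proof of Theorem \ref{thm main}. Then \eqref{eq drop} holds for all $n$, while \eqref{eq step} and \eqref{eq key} hold for $n\in R$. Since $\sum a_n<\infty$, the hypothesis provides arbitrarily large $n\in R$ with $na_n<\ve$, so the orbit is Cauchy. As $T_{\sigma(n)}\to T$ (SOT), the limit is identified as before.
\end{proof}

Some hypothesis on $\sigma$ is necessary.

\begin{proposition}\label{prop counter}
There are positive contractions $T_1\ge T_2\ge\cdots$ on $\ell^2$ and a permutation $\sigma$ of $\N$ such that $S_n^\sigma$ does not converge strongly.
\end{proposition}

We shall string together infinitely many approximate quarter turns. This idea is taken from Paszkiewicz's counterexample to the Amemiya--Ando conjecture \cite{Pas} (see also \cite{KM}). The turns are supplied by an approximate form of \cite[Proposition 2.1]{AMO}, which we prove directly. We use the telescoping identity
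\begin{equation}\label{eq tele}
X_L\cdots X_1-Y_L\cdots Y_1=\sum_{l=1}^LX_L\cdots X_{l+1}(X_l-Y_l)Y_{l-1}\cdots Y_1 .
\end{equation}

\begin{lemma}\label{lem turn}
Let $u,v$ be orthonormal vectors, $E$ the projection onto their span, and $0<\ve<1$. There are $L\in\N$ and operators $0\le B_1\le\cdots\le B_L\le\ve E$ such that
\[
\|(I-B_L)\cdots(I-B_1)u-v\|<\ve .
\]
\end{lemma}

\begin{proof}
We work in the plane $E(H)$ and extend the operators $B_l$ by zero. Choose $N$ such that $\theta:=\pi/(2N)$ satisfies $\cos^N\theta>1-\ve$. Let $Q_i$ be the projection onto the line through $\cos(i\theta)u+\sin(i\theta)v$. Then $Q_N\cdots Q_1u=(\cos^N\theta)v$, which is at distance less than $\ve$ from $v$.

For an integer $s>\sqrt{N/\ve}$ and $1\le i\le N$, put
\[
c_i:=s^{2(i-N-1)},\qquad r_i:=s/c_i\in\N,\qquad G_i:=\sum_{h=1}^ic_h(I-Q_h).
\]
Then $0\le G_1\le\cdots\le G_N\le\ve I$. Comparing $I-G_i$ with $I-c_i(I-Q_i)$ by \eqref{eq tele}, we find
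\[
\|(I-G_i)^{r_i}-Q_i\|\le r_i\sum_{h<i}c_h+(1-c_i)^{r_i}\le \frac Ns+\exp(-s).
\]
Hence $(I-G_N)^{r_N}\cdots(I-G_1)^{r_1}\to Q_N\cdots Q_1$ as $s\to\infty$. Take $s$ large, and let $B_1,\dots,B_L$ be the list $G_1,\dots,G_N$ with each $G_i$ repeated $r_i$ times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop counter}]
Let $(e_j)_{j\ge1}$ be the standard basis and $E_j$ the projection onto the span of $e_j,e_{j+1}$. Apply Lemma \ref{lem turn} with $u=e_j$, $v=e_{j+1}$ and $\ve=\ve_j$ to get
\[
0\le B_{j,1}\le\cdots\le B_{j,L_j}=:C_j\le\ve_jE_j .
\]
We do this first for all odd $j$, with $\ve_j:=10^{-j}$, and afterwards for all even $j$, with $\ve_j:=10^{-j}/(L_{j-1}+L_{j+1})$.

Order $\N$ by $2\prec1\prec4\prec3\prec\cdots$, and set
\[
D_j:=\sum_{i\prec j}C_i,\qquad T_{j,l}:=I-D_j-B_{j,l}\quad(1\le l\le L_j).
\]
These $T_{j,l}$ are positive contractions, because $\sum\ve_j\le1/9$. Listing the blocks $(T_{j,1},\dots,T_{j,L_j})$ in the order $j=2,1,4,3,\dots$ gives a decreasing sequence $(T_n)$. Let $\sigma$ be the permutation that lists them in the order $j=1,2,3,\dots$ instead, and put $W_j:=T_{j,L_j}\cdots T_{j,1}$.

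The contractions $I-B_{j,l}$ leave the range of $E_j$ invariant. So \eqref{eq tele}, with $X_l=T_{j,l}$ and $Y_l=I-B_{j,l}$, gives
\[
\|W_je_j-e_{j+1}\|\le\ve_j+L_j\|D_jE_j\| .
\]
Note that $C_iE_j=0$ if $|i-j|\ge2$. Hence $D_jE_j=0$ for even $j$, and $\|D_jE_j\|\le\ve_{j-1}+\ve_{j+1}$ for odd $j$, where $\ve_0:=0$. Therefore
\[
\sum_j\|W_je_j-e_{j+1}\|\le\frac19+\sum_{i\text{ even}}(L_{i-1}+L_{i+1})\ve_i=\frac19+\frac1{99}<\frac12 .
\]
Since the $W_j$ are contractions, $\|W_j\cdots W_1e_1-e_{j+1}\|<1/2$ for every $j$. Thus $(S_n^\sigma e_1)$ has a subsequence whose terms are at mutual distance greater than $\sqrt2-1$, and it does not converge.
\end{proof}

\end{document}
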